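\documentclass[a4paper,12pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=455pt]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[itemize]{leftmargin=0.25in}
\setlist[enumerate]{leftmargin=0.45in}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}
\newcommand{\hcp}{\textsc{Helly Cliques}}
\newcommand{\rec}{\textsc{Recognition}}
\newcommand{\hrec}{\textsc{Helly Recognition}}
\newcommand{\mcc}{\textsc{Marked Chain Cover}}
\newcommand{\bcsp}{\textsc{Binary CSP}}
\newcommand{\icsp}{\textsc{Inequality CSP}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\old}{\mathsf{old}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\outp}{\mathsf{out}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\first}{\mathsf{first}}
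\newcommand{\last}{\mathsf{last}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\TT}{\mathbb{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title[Recognizing $H$-graphs for unicyclic $H$]{Recognizing $H$-graphs is W[1]-hard for unicyclic $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a connected graph $H$, an \emph{$H$-graph} is an intersection graph of connected subgraphs of a subdivision of $H$. Recognition of $H$-graphs is polynomial for every fixed tree $H$ and \NP-hard for every fixed $H$ with two cycles. The remaining case of unicyclic $H$ is closely tied to the \hcp\ problem in circular-arc graphs, which Derbisz and Krawczyk proved to be fixed-parameter tractable.

We show that this tractability does not extend to the recognition problem itself. Even for unicyclic $H$ and chordal $n$-vertex input graphs:
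\begin{itemize}
\item recognition of $H$-graphs is \Wone-hard when parameterized by the size $|H|$ of $H$,
\item assuming the Exponential Time Hypothesis (ETH), it cannot be solved in time $f(|H|)\,n^{o(|H|/\log |H|)}$ for any computable function $f$.
\end{itemize}
Both statements remain true if we ask for a model with the Helly property. We also show that, for every fixed $H$ with two cycles, recognition of $H$-graphs and recognition of Helly $H$-graphs are \NP-hard already on split graphs. As a by-product, list coloring of co-comparability graphs is \Wone-hard when parameterized by the number of colors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Many classes of intersection graphs are obtained by fixing a one-dimensional space and representing vertices by its connected subsets. Bir\'o, Hujter, and Tuza~\cite{BHT92} proposed a common framework for such classes. For a connected graph $H$, called the \emph{host}, a graph is an \emph{$H$-graph} if it is the intersection graph of connected subgraphs of some subdivision of~$H$. In this language:
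\begin{itemize}
\item interval graphs are obtained when the host is an edge,
\item circular-arc graphs are obtained when the host is a cycle,
\item chordal graphs are obtained when the host ranges over all trees~\cite{Gav74}.
\end{itemize}
If the subgraphs can be chosen so that those representing any clique have a common node, the graph is a \emph{Helly $H$-graph}.

Bir\'o, Hujter, and Tuza asked about the complexity of recognizing $H$-graphs. The known answers depend on the number of cycles in the host. Chaplick, T\"opfer, Voborn\'ik, and Zeman~\cite{CTVZ21} gave a polynomial-time algorithm for every fixed tree, with an exponent depending on the tree. They also proved \NP-hardness for every host in which two cycles share an edge. A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} et al.~\cite{Aetal23} extended the hardness to all hosts with two cycles.

This leaves the \emph{unicyclic} hosts, that is, those with exactly one cycle. Polynomial-time algorithms exist for the cycle~\cite{Tuc80} and for the cycle with one pendant edge~\cite{Aetal23}. The full version of~\cite{Aetal23} also handles every fixed unicyclic host when the input graph contains holes of a certain kind, and suggests that chordal inputs are the most difficult ones.

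One obstacle in the unicyclic case is the Helly property: the sets that enter a tree attached to the cycle must share its attachment node. This led to the \hcp\ problem, which asks whether a circular-arc graph has a model in which $k$ given cliques are Helly. The problem is \NP-complete~\cite{AZ22}, and it is polynomial-time equivalent to deciding whether a graph is an $H$-graph for \emph{some} unicyclic $H$~\cite{Aetal23}. The Helly variant of the latter question is polynomial~\cite{Aetal23}. Derbisz and Krawczyk~\cite{DK24} solved \hcp\ in time $2^{O(k\log k)}n^{O(1)}$ and gave a polynomial kernel for it. Since $k$ corresponds to the number of trees attached to the cycle, one could hope that $H$-graphs with unicyclic $H$ can be recognized in time $f(|H|)n^{O(1)}$, or at least that Helly $H$-graphs can.

\subsection{Our results}
We study the following problem.

\medskip
\begin{tabular}{rl}
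\textbf{Problem:} & \rec \\
\textbf{Input:} & An $n$-vertex graph $G$ and a connected graph $H$ \\
\textbf{Question:} & Is $G$ an $H$-graph?
\end{tabular}
\medskip

\noindent In \hrec\ we ask whether $G$ is a Helly $H$-graph. Our main result rules out both of the hopes above.

\begin{theorem}
\label{thm:main}
The following hold for \rec\ and for \hrec, even if $H$ is unicyclic and $G$ is chordal.
\begin{enumerate}
\item The problem is \Wone-hard when parameterized by $|H|$.
\item Assuming ETH, the problem cannot be solved in time $f(|H|)\,n^{o(|H|/\log |H|)}$ for any computable function $f$.
\end{enumerate}
\end{theorem}

To our knowledge, this is the first \Wone-hardness result for recognition with hosts having at most one cycle. Klav\'ik, Kratochv\'il, Otachi, and Saitoh~\cite{KKOS15} proved that \rec\ is \NP-complete when $H$ is a tree given in the input, but this does not exclude an \FPT\ algorithm. Theorem~\ref{thm:main} does not decide whether recognition is polynomial for each fixed unicyclic host. It says that, under ETH, any algorithm handling all such hosts needs an exponent almost linear in $|H|$. The proof uses the cycle in an essential way and gives no lower bound for trees.

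The proof goes through a problem on posets. Our host is a cycle with $k$ \emph{legs} attached at one node. Each leg can hold one chain of a poset, the cycle can hold two chains, and any number of \emph{marked} elements can be forced onto the cycle. We show that the cycle together with two legs can store an integer which may increase but never decrease. The gadget that does this is called a \emph{track}. As there is only one cycle, the tracks are placed one after another, and each constraint of a constraint satisfaction instance is tested by its own track. Between the tests, the value of a variable is kept by two legs in a \emph{wire}.

For hosts with two cycles the Helly property does not help either.

\begin{theorem}
\label{thm:two}
Let $H$ be a fixed connected graph with at least two cycles.
\begin{enumerate}
\item \label{item:two-exact} Recognition of $H$-graphs and recognition of Helly $H$-graphs are \NP-hard, even on split graphs.
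\item \label{item:two-gap} Suppose two distinct cycles of $H$ share an edge, and let $H'$ be any fixed connected graph with $H$ as a minor. Then it is \NP-hard to distinguish split Helly $H$-graphs from split graphs that are not $H'$-graphs.
\end{enumerate}
\end{theorem}

Statement~\eqref{item:two-exact} strengthens the hardness theorems of~\cite{CTVZ21} and~\cite{Aetal23}, and proves both by one short reduction. Statement~\eqref{item:two-gap} uses a recent preprint on coloring $3$-colorable graphs~\cite{OAI26}. Nothing else in the paper depends on that preprint.

\subsection{Applications}
The link between pendant paths of the host and chains of a poset comes from~\cite{CTVZ21}. The algorithms of~\cite{CTVZ21,Aetal23} exploit it by calling a subroutine for list coloring of co-comparability graphs. This subroutine is polynomial for every fixed number of colors; see also Enright, Stewart, and Tardos~\cite{EST14} for permutation graphs. Our reduction shows that its exponent must depend on the number of colors.

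\begin{corollary}
\label{cor:list}
List coloring of co-comparability graphs is \Wone-hard when parameterized by the total number $k$ of colors. Assuming ETH, it cannot be solved in time $f(k)\,n^{o(k/\log k)}$ for any computable function $f$.
\end{corollary}

\subsection{The structure of the paper}
The remaining sections are as follows:
\begin{itemize}
\item Section~\ref{sec:preliminaries} fixes the notation and the problem we reduce from,
\item Section~\ref{sec:tracks} introduces the poset problem and the tracks,
\item Section~\ref{sec:mcc} proves that the poset problem is hard,
\item Section~\ref{sec:one} transfers the hardness to $H$-graphs and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:list},
\item Section~\ref{sec:two} proves Theorem~\ref{thm:two}.
\end{itemize}

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Graphs and their models}
Graphs are finite and simple. We write $[N]=\{1,\ldots,N\}$ and $|H|=|V(H)|+|E(H)|$. The vertices of a host and of its subdivisions are called \emph{nodes}.

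An \emph{$H$-model} of $G$ consists of a subdivision $H^\phi$ of $H$ and a mapping $\phi$ which assigns to every vertex of $G$ a non-empty set of nodes inducing a connected subgraph of $H^\phi$. Two distinct vertices must be adjacent exactly when their sets intersect. The model is \emph{Helly} if $\bigcap_{x\in C}\phi(x)\neq\emptyset$ for every clique $C$ of $G$. Note that if $S\subseteq V(G)$ induces a connected subgraph, then $\bigcup_{x\in S}\phi(x)$ is connected in $H^\phi$.

A graph is \emph{split} if its vertex set is the union of a clique and an independent set. A \emph{linear forest} is a disjoint union of paths.

\subsection{Posets}
A \emph{chain} is a set of pairwise comparable elements, possibly empty. An \emph{antichain} is a set of pairwise incomparable elements. The \emph{width} of a set is the largest size of an antichain in it. By Dilworth's theorem~\cite{Dil50}, a set has width at most two if and only if it is the union of two chains. The \emph{co-comparability graph} of a poset joins every two incomparable elements.

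\subsection{Constraint satisfaction}
An instance of \bcsp\ has variables with domain $[D]$ and $m$ constraints. Each constraint names two distinct variables and gives a non-empty list of the pairs of values allowed for them. We ask for an assignment satisfying all constraints. Parameterized by $m$, this problem contains \textsc{Clique}, which gives the first statement below. The second is due to Marx~\cite{Marx10}; see also~\cite{KMPS24}.

\begin{theorem}[\cite{DF95,Marx10}]
\label{thm:marx}
\bcsp\ is \Wone-hard when parameterized by $m$. Assuming ETH, it cannot be solved in time $f(m)\,D^{o(m/\log m)}$ for any computable function $f$.
\end{theorem}

We use a variant with inequalities, in the spirit of Marx and Sidiropoulos~\cite{MS14}. In \icsp\ the variables have domain $[N]$ and every constraint has the form $\lambda(x)\leq\mu(x')$. Here $x,x'$ are distinct variables and $\lambda,\mu\colon[N]\to[N]$ are arbitrary functions given by tables.

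\begin{lemma}
\label{lem:icsp}
An instance of \bcsp\ with $m$ constraints can be transformed, in time polynomial in $m$ and $D$, into an equivalent instance of \icsp\ with $m$ variables and at most $2m$ constraints.
\end{lemma}

\begin{proof}
Let $N=D^2$. For every constraint $\gamma$ create a variable $x_\gamma$, and fix a surjection from $[N]$ onto the pairs allowed by $\gamma$. Consider an original variable that occurs in the constraints $\gamma_1,\ldots,\gamma_d$, where $d\geq2$. Let $\pi_i(v)$ be the value given to it by the $v$-th pair of $\gamma_i$. We add the $d$ constraints
$$\pi_1(x_{\gamma_1})\leq\pi_2(x_{\gamma_2})\leq\cdots\leq\pi_d(x_{\gamma_d})\leq\pi_1(x_{\gamma_1}).$$
They hold exactly when the chosen pairs agree on this variable.
\end{proof}

\section{Marked posets and tracks}
\label{sec:tracks}

\subsection{The \mcc\ problem}
An \emph{instance with $k$ colors} consists of a poset $P$, a set $M\subseteq P$ of \emph{marked} elements and, for every \emph{color} $c\in[k]$, a non-empty set $L_c\subseteq P\setminus M$ and a \emph{type} $\kappa(c)\in[4]$. We require two properties:
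\begin{enumerate}[label=\textbf{(L\arabic*)},ref=(L\arabic*),leftmargin=0.6in]
\item \label{L1} If $x<y<z$, where $x,z\in L_c$ and $y\notin M$, then $y\in L_c$.
\item \label{L2} If $\kappa(c)=\kappa(c')$ and $x\leq x'$ for some $x\in L_c$ and $x'\in L_{c'}$, then $c\leq c'$.
\end{enumerate}
Property~\ref{L2} serves only to keep the size of the host linear in $k$.

\medskip
\begin{tabular}{rl}
\textbf{Problem:} & \mcc \\
\textbf{Input:} & An instance with $k$ colors \\
\textbf{Question:} & Is there a partition $P=X\cup C_1\cup\cdots\cup C_k$ such that $X$ has \\
& width at most two and every $C_c$ is a chain contained in $L_c$?
\end{tabular}
\medskip

Such a partition is called a \emph{solution}. The elements of $C_c$ \emph{have color $c$}, and the elements of $X$ are \emph{uncolored}. Thus, in a solution, every marked element is uncolored, incomparable colored elements have distinct colors, and every antichain of size three contains a colored element.

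\subsection{Tracks}
Fix $N\geq1$. The \emph{track of length $R$} has marked elements $f_1,\ldots,f_{R+1}$ and, for every $r\in[R]$, an element $g_r$ and two sets
$$A^r=\{a^r_1,\ldots,a^r_{N+1}\},\qquad B^r=\{b^r_1,\ldots,b^r_{N+1}\}.$$
The set $A^r\cup\{g_r\}\cup B^r$ is called \emph{round $r$}. The elements $a^r_i$ and $b^r_i$ have \emph{index} $i$; the other elements have no index. We assign \emph{positions} as follows:
$$\pos(f_r)=4r,\quad \pos(a^r_i)=4r+1,\quad \pos(g_r)=4r+2,\quad \pos(b^r_i)=4r+3.$$
We let $x<y$ if one of the following holds:
\begin{enumerate}[label=\textbf{(O\arabic*)},ref=(O\arabic*),leftmargin=0.6in]
\item \label{O1} $\pos(y)-\pos(x)\geq3$, and $(x,y)$ is not of the form $(f_r,f_{r+1})$.
\item \label{O2} $\pos(y)-\pos(x)\in\{0,2\}$, both $x$ and $y$ have an index, and the index of $x$ is smaller than that of $y$.
\end{enumerate}
This relation is irreflexive. To see that it is transitive, let $x<y<z$. If $\pos(z)-\pos(x)\leq2$, then both steps use~\ref{O2}, and $x<z$ by~\ref{O2}. Otherwise $x<z$ by~\ref{O1}, unless $(x,z)=(f_r,f_{r+1})$. In that case both steps would use~\ref{O1}, giving $\pos(z)-\pos(x)\geq6$, which is false.

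The next lemma shows how a track carries an index forward.

\begin{lemma}
\label{lem:carry}
Suppose a track of length $R$ is an induced subposet of $P$, with $f_1,\ldots,f_{R+1}\in M$. Then every solution has the following properties.
\begin{enumerate}
\item \label{item:carry-g} For every $r\in[R]$ the element $g_r$ is colored, and its color does not appear on $A^r\cup B^r$.
\item \label{item:carry} Let $1\leq r<r'\leq R$ and $i\in[N+1]$. If $b^r_i$ is uncolored and at most two colors appear in each round strictly between $r$ and $r'$, then $a^{r'}_i$ is colored.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{f_r,g_r,f_{r+1}\}$ is an antichain with two marked elements, and $g_r$ is incomparable to all of $A^r\cup B^r$. This gives~\eqref{item:carry-g}.

The set $\{b^r_i,f_{r+1},a^{r+1}_i\}$ is an antichain. Hence, if $b^r_i$ is uncolored, then $a^{r+1}_i$ is colored. The set $\{a^{r+1}_i,g_{r+1},b^{r+1}_i\}$ is also an antichain, and its first two elements are now colored. So, if at most two colors appear in round $r+1$, then $b^{r+1}_i$ is uncolored. Statement~\eqref{item:carry} follows by induction.
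\end{proof}

Conversely, a track can be covered so that two chains stop in prescribed rounds and two other chains take over from them.

\begin{lemma}
\label{lem:cover}
Let $r_1\in[R]$ be odd and $r_2\in[R]$ be even. Let
$$\alpha_1,\beta_1,\alpha_2,\beta_2,\ldots,\alpha_R,\beta_R$$
be a sequence in $\{0,\ldots,N+1\}$ which is non-decreasing, except possibly at the steps from $\alpha_{r_1}$ to $\beta_{r_1}$ and from $\alpha_{r_2}$ to $\beta_{r_2}$. Then the set
$$X=\{f_1,\ldots,f_{R+1}\}\cup\{a^r_i: i>\alpha_r\}\cup\{b^r_i:i\leq\beta_r\}$$
has width at most two. The rest of the track can be partitioned into chains $D_1,E_1,D_2,E_2$ such that, for $j\in[2]$ and $r=r_j$:
\begin{itemize}
\item if $\alpha_r\geq1$, then $a^r_{\alpha_r}$ is the greatest element of $D_j$,
\item if $\beta_r\leq N$, then $b^r_{\beta_r+1}$ is the least element of $E_j$.
\end{itemize}
Moreover, $D_1=\emptyset$ if $r_1=1$ and $\alpha_1=0$, and $E_2=\emptyset$ if $r_2=R$ and $\beta_R=N+1$.
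\end{lemma}

\begin{proof}
For $0\leq r\leq R+1$ define, omitting the elements that do not exist,
\begin{align*}
S_r&=\{f_r\}\cup\{b^r_i:i\leq\beta_r\}\cup\{a^{r+1}_i:i>\alpha_{r+1}\},\\
Y_r&=\{a^r_i:i\leq\alpha_r\}\cup\{b^r_i:i>\beta_r\}\cup\{g_{r+1}\}.
\end{align*}
The sets $S_r$ partition $X$, and the sets $Y_r$ partition the rest of the track. The positions in $S_r$ lie in $[4r,4r+5]$, and those in $Y_r$ lie in $[4r+1,4r+6]$. By~\ref{O1}, whenever $r'\geq r+2$, all of $S_r$ is below all of $S_{r'}$, and all of $Y_r$ is below all of $Y_{r'}$.

Every $S_r$ is a chain, as $\beta_r\leq\alpha_{r+1}$. Grouping the sets $S_r$ by the parity of $r$ covers $X$ by two chains.

For $r\notin\{r_1,r_2\}$ the set $Y_r$ is a chain, as $\alpha_r\leq\beta_r$. Also, $Y_{r_j}\cap A^{r_j}$ and $Y_{r_j}\setminus A^{r_j}$ are chains. Let $D_j$ consist of $Y_{r_j}\cap A^{r_j}$ and of all sets $Y_r$ with $r<r_j$ and $r\equiv j\pmod 2$. Let $E_j$ consist of $Y_{r_j}\setminus A^{r_j}$ and of all sets $Y_r$ with $r>r_j$ and $r\equiv j\pmod2$. These are chains with the stated properties.
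\end{proof}

\section{\mcc\ is W[1]-hard}
\label{sec:mcc}

The goal of this section is the following theorem.

\begin{theorem}
\label{thm:mcc}
An instance of \icsp\ with $p$ variables and $m$ constraints can be transformed in polynomial time into an equivalent instance of \mcc\ with $6p+4m$ colors.
\end{theorem}

Every constraint will be tested by one track. The value of a variable starts in a \emph{source} track, visits the tracks of its constraints, and ends in a \emph{sink} track. On the way it cannot decrease. The source also sends the complementary value directly to the sink, where the two are compared. This prevents the value from increasing.

\subsection{The construction}
Let $[N]$ be the domain. We create a source track and a sink track for every variable, and a \emph{test} track for every constraint. We enumerate them as $\TT_1,\TT_2,\ldots$, with the sources first, the tests next, and the sinks last.

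Every track has two \emph{gates}, numbered $1$ and $2$. For every $v\in[N]$, gate $j$ has a \emph{$v$-th port}, which is a pair $(r,i)$ consisting of a round and an index. Every track also has three or four colors of its own, named $\old_j$ and $\new_j$. The following table specifies these data; the test track is the one for a constraint $\lambda(x)\leq\mu(x')$.

\medskip
\begin{center}
\begin{tabular}{l|c|c|c|l}
track & length & $v$-th port of gate $1$ & $v$-th port of gate $2$ & colors\\ \hline
source & $2N$ & $(2v-1,\ N)$ & $(2N,\ v)$ & $\old_1,\new_1,\old_2$\\
test & $4N$ & $(2v-1,\ \lambda(v))$ & $(2N+2v,\ \mu(v))$ & $\old_1,\new_1,\old_2,\new_2$\\
sink & $2N$ & $(1,\ v)$ & $(2v,\ 1)$ & $\new_1,\old_2,\new_2$
\end{tabular}
\end{center}
\medskip

If $(r,i)$ is the $v$-th port of a gate $\gamma$, we put
$$\outp_\gamma(v)=a^r_i\qquad\text{and}\qquad\inp_\gamma(v)=b^r_{i+1}.$$
For every gate, both $\outp_\gamma(v)$ and $\inp_\gamma(v)$ increase with $v$ in the order of the track.

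The set $M$ consists of the elements $f_r$ of all tracks and of the following elements, for every $v\in[N]$:
\begin{itemize}
\item in every source, the elements $b^{2v-1}_i$ with $i\leq N+1-v$,
\item in every sink, the elements $a^{2v}_i$ with $i>N+1-v$.
\end{itemize}

A \emph{wire} from a gate $\gamma$ to a gate $\gamma'$ of a later track is a chain $w_0<w_1<\cdots<w_N$ of new elements, together with the relations
$$\outp_\gamma(v)<w_v\qquad\text{and}\qquad w_{v-1}<\inp_{\gamma'}(v)\qquad\text{for every }v\in[N].$$
In the test track of $\lambda(x)\leq\mu(x')$, gate $1$ \emph{belongs to} $x$ and gate $2$ belongs to $x'$. For a variable $x$, let $\gamma_1,\ldots,\gamma_d$ be the gates that belong to $x$, in the order of their tracks. Let $\gamma_0$ be gate $1$ of the source of $x$, and let $\gamma_{d+1}$ be gate $2$ of the sink of $x$. We add:
\begin{itemize}
\item a \emph{main wire} of $x$ from $\gamma_h$ to $\gamma_{h+1}$, for every $0\leq h\leq d$,
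\item the \emph{control wire} of $x$ from gate $2$ of its source to gate $1$ of its sink.
\end{itemize}
So one wire leaves each gate of a source, and one wire enters each gate of a sink. Each gate of a test has one entering and one leaving wire.

The poset $P$ consists of all tracks and wires, which we call its \emph{pieces}. Its order is the transitive closure of the relations above and of the relations that put all of $\TT_s$ below all of $\TT_{s'}$ for $s<s'$. This creates no cycle: if we list each wire right after the track it leaves, every relation between different pieces goes forward.

It remains to define the sets $L_c$ and the types. For a color $c$ of a track $\TT$, the set $L_c$ consists of the unmarked elements of $\TT$ together with:
\begin{itemize}
\item the elements $w_1,\ldots,w_N$ of the wire leaving gate $j$, if $c=\old_j$ and there is such a wire,
\item the elements $w_0,\ldots,w_{N-1}$ of the wire entering gate $j$, if $c=\new_j$ and there is such a wire.
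\end{itemize}
The four types are the four names $\old_1,\new_1,\old_2,\new_2$. We number the colors so that those of earlier tracks come first. The construction takes polynomial time and uses $6p+4m$ colors.

\subsection{Basic properties}
For a track $U=\TT_s$ let $\first(U)=\last(U)=s$. For a wire $U$ from $\TT_s$ to $\TT_{s'}$ let $\first(U)=s$ and $\last(U)=s'$.

A sequence of generating relations visits the tracks in increasing order and never returns to a piece it has left. It can enter a wire $U$ only from $\TT_{\first(U)}$, and it can leave $U$ only to $\TT_{\last(U)}$. Together with the monotonicity of $\outp_\gamma$ and $\inp_\gamma$, this gives the following.

\begin{observation}\
\label{obs:order}
\begin{enumerate}
\item \label{item:order-induced} Every track is an induced subposet of $P$.
\item \label{item:order-pieces} If $x<x'$ lie in distinct pieces $U$ and $U'$, respectively, then $\last(U)\leq\first(U')$.
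\item \label{item:order-wire} Consider a wire from a gate $\gamma$ of $\TT$ to a gate $\gamma'$ of $\TT'$, and let $v\in[N]$. The elements of $\TT$ comparable to $w_v$ are exactly those that are at most $\outp_\gamma(v)$, and no element of $\TT$ is comparable to $w_0$. The elements of $\TT'$ comparable to $w_{v-1}$ are exactly those that are at least $\inp_{\gamma'}(v)$.
\end{enumerate}
\end{observation}

\begin{claim}
The constructed instance satisfies \ref{L1} and \ref{L2}.
\end{claim}

\begin{proof}
If $c$ is a color of $\TT_s$, then every piece $U$ meeting $L_c$ satisfies
$$\first(U)\leq s\leq\last(U).$$

Let $x<y<z$ with $x,z\in L_c$ and $y\notin M$, and let $U$ be the piece containing $y$. Suppose $U$ does not meet $L_c$. Observation~\ref{obs:order}.\eqref{item:order-pieces} gives $s\leq\first(U)\leq\last(U)\leq s$. Hence $U=\TT_s$, a contradiction. So $U$ meets $L_c$. The only possible unmarked elements of $U\setminus L_c$ are the ends $w_0$ and $w_N$ of a wire. These are minimal and maximal in $P$, respectively, so $y\in L_c$. This proves~\ref{L1}.

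Distinct colors $c,c'$ of the same type belong to distinct tracks $\TT_s,\TT_{s'}$, and no piece meets both $L_c$ and $L_{c'}$. If $x\leq x'$ for $x\in L_c$ and $x'\in L_{c'}$, then Observation~\ref{obs:order}.\eqref{item:order-pieces} gives $s\leq s'$. Hence $c<c'$, which proves~\ref{L2}.
\end{proof}

\subsection{From a solution to an assignment}
Fix a solution. Consider a wire from gate $j$ of a track $\TT$ to gate $j'$ of a track $\TT'$, and let $R$ be the length of $\TT$. The marked elements $f_R$ and $f_{R+1}$ of $\TT$ are incomparable, and neither is below any element $a^r_i$ of $\TT$. By Observation~\ref{obs:order}.\eqref{item:order-wire}, they form an antichain with every element of the wire. Hence the whole wire is colored.

Only two colors are allowed on the wire: $\old_j$ of $\TT$ and $\new_{j'}$ of $\TT'$. The first is not allowed on $w_0$, and the second is not allowed on $w_N$. So there is $v\in[N]$ such that $w_{v-1}$ has color $\new_{j'}$ and $w_v$ has color $\old_j$. We call the least such $v$ the \emph{value} of the wire.

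Let $(r,i)$ and $(r',i')$ be the $v$-th ports of the two gates. Since every color class is a chain, Observation~\ref{obs:order}.\eqref{item:order-wire} yields:
\begin{enumerate}[label=\textbf{(W\arabic*)},ref=(W\arabic*),leftmargin=0.6in]
\item \label{W1} In $\TT$, the color $\old_j$ does not appear after round $r$. In round $r$ it can appear only on $a^r_1,\ldots,a^r_i$.
\item \label{W2} In $\TT'$, the color $\new_{j'}$ does not appear before round $r'$. In round $r'$ it can appear only on $b^{r'}_{i'+1},\ldots,b^{r'}_{N+1}$.
\end{enumerate}
In the next four claims we use these two properties, Lemma~\ref{lem:carry}.\eqref{item:carry-g}, and the fact that only the colors of a track appear on it.

\begin{claim}
\label{claim:source}
If the wires leaving gates $1$ and $2$ of a source have values $v$ and $u$, respectively, then $u+v\geq N+1$.
\end{claim}

\begin{proof}
Let $i=N+1-v$. The element $b^{2v-1}_i$ is marked, and hence uncolored. By~\ref{W1}, only $\new_1$ and $\old_2$ appear after round $2v-1$. By Lemma~\ref{lem:carry}.\eqref{item:carry}, the element $a^{2N}_i$ is colored. By~\ref{W1}, the element $g_{2N}$ does not have color $\old_2$, so it has color $\new_1$. Hence $a^{2N}_i$ has color $\old_2$, and~\ref{W1} gives $i\leq u$.
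\end{proof}

\begin{claim}
\label{claim:sink}
If the wires entering gates $1$ and $2$ of a sink have values $u$ and $v$, respectively, then $u+v\leq N+1$.
\end{claim}

\begin{proof}
By~\ref{W2}, only $\new_1$ and $\old_2$ appear before round $2v$, and $\new_1$ appears neither on $g_1$ nor on $b^1_u$. So $g_1$ has color $\old_2$ and $b^1_u$ is uncolored. By Lemma~\ref{lem:carry}.\eqref{item:carry}, the element $a^{2v}_u$ is colored. Thus it is not marked, which means $u\leq N+1-v$.
\end{proof}

\begin{claim}
\label{claim:monotone}
If the wires entering and leaving a gate of a test have values $v$ and $v'$, respectively, then $v\leq v'$.
\end{claim}

\begin{proof}
Let $j$ be the number of the gate, and suppose $v'<v$. Let $r$ be the round of the $v'$-th port. The round of the $v$-th port is at least $r+2$. By~\ref{W1} and~\ref{W2}, in rounds $r$ and $r+1$ the color $\new_j$ does not appear, and $\old_j$ can appear only on $A^r$.

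One more color is absent from both rounds. If $j=1$, this is $\new_2$, which does not appear before round $2N+2$. If $j=2$, this is $\old_1$, which does not appear after round $2N-1$.

So a single color is available for the four elements $g_r$, $b^r_1$, $g_{r+1}$, $a^{r+1}_1$. Both $g_r$ and $g_{r+1}$ have this color. Hence both $b^r_1$ and $a^{r+1}_1$ are uncolored, contrary to Lemma~\ref{lem:carry}.\eqref{item:carry}.
\end{proof}

Let $v_0,\ldots,v_d$ be the values of the consecutive main wires of a variable $x$, and let $u$ be the value of its control wire. The three claims give
$$N+1-u\leq v_0\leq v_1\leq\cdots\leq v_d\leq N+1-u.$$
So all main wires of $x$ have the same value, and we assign this value to $x$.

\begin{claim}
This assignment satisfies every constraint $\lambda(x)\leq\mu(x')$.
\end{claim}

\begin{proof}
Let $v$ and $v'$ be the values of $x$ and $x'$. In the test track of the constraint, both wires at gate $1$ have value $v$, and both wires at gate $2$ have value $v'$. Put $r=2v-1$, $r'=2N+2v'$, and $i=\lambda(v)$.

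By~\ref{W1} and~\ref{W2}, the only color available for $g_r$ and $b^r_i$ is $\old_2$. So $b^r_i$ is uncolored. Strictly between rounds $r$ and $r'$ only $\new_1$ and $\old_2$ appear. By Lemma~\ref{lem:carry}.\eqref{item:carry}, the element $a^{r'}_i$ is colored.

The only color available for $g_{r'}$ is $\new_1$, and the only colors available on $A^{r'}$ are $\new_1$ and $\old_2$. So $a^{r'}_i$ has color $\old_2$, and~\ref{W1} gives $i\leq\mu(v')$.
\end{proof}

\subsection{From an assignment to a solution}
Fix a satisfying assignment. If a variable has value $v$, we give the value $v$ to its main wires and the value $u=N+1-v$ to its control wire. For every track we apply Lemma~\ref{lem:cover}, with the rounds $r_1,r_2$ and the sequence $\alpha_1,\beta_1,\ldots,\alpha_R,\beta_R$ chosen as follows.

\begin{itemize}
\item \emph{The source of a variable with value $v$.} Take $r_1=2v-1$ and $r_2=2N$. The terms up to $\alpha_{2v-1}$ equal $N$, the following terms up to $\alpha_{2N}$ equal $u$, and $\beta_{2N}=N+1$. For $h\in[N]$ we have $\beta_{2h-1}=N$ if $h<v$, and $\beta_{2h-1}=u$ if $h\geq v$. In both cases $\beta_{2h-1}\geq N+1-h$, so all marked elements lie in $X$.

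\item \emph{The test of $\lambda(x)\leq\mu(x')$, where $x$ and $x'$ have values $v$ and $v'$.} Take $r_1=2v-1$ and $r_2=2N+2v'$. The terms up to $\beta_{2N}$ equal $\lambda(v)$, and the remaining terms equal $\mu(v')$. The sequence is non-decreasing because the constraint is satisfied.

\item \emph{The sink of a variable with value $v$.} Take $r_1=1$ and $r_2=2v$. We let $\alpha_1=0$, the following terms up to $\alpha_{2v}$ equal $u$, and the remaining terms equal $1$. For $h\in[N]$ we have $\alpha_{2h}=u$ if $h\leq v$, and $\alpha_{2h}=1$ if $h>v$. In both cases $\alpha_{2h}\leq N+1-h$, so all marked elements lie in $X$.
\end{itemize}

We give $D_j$ the color $\old_j$ and $E_j$ the color $\new_j$. The two missing colors are not needed, as $E_2=\emptyset$ in a source and $D_1=\emptyset$ in a sink.

Consider a wire of value $v$ from a gate $\gamma$, numbered $j$, to a gate $\gamma'$, numbered $j'$. By the choices above, the chain $D_j$ of the first track ends at $\outp_\gamma(v)$, which is below $w_v$. The chain $E_{j'}$ of the second track starts at $\inp_{\gamma'}(v)$, which is above $w_{v-1}$. We add $w_v,\ldots,w_N$ to the former chain and $w_0,\ldots,w_{v-1}$ to the latter.

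Now every color class $C_c$ is a chain contained in $L_c$. All uncolored elements lie in tracks, and elements of different tracks are comparable. So the uncolored set has width at most two. We have obtained a solution, which completes the proof of Theorem~\ref{thm:mcc}.

\section{Hosts with one cycle}
\label{sec:one}

We now represent \mcc\ geometrically.

\begin{theorem}
\label{thm:geometry}
Given an instance of \mcc\ with $k$ colors, one can construct in polynomial time a chordal graph $G$ and a unicyclic graph $H$ with at most $16k+13$ nodes such that:
\begin{enumerate}
\item \label{item:geo-complete} if the instance has a solution, then $G$ is a Helly $H$-graph,
\item \label{item:geo-sound} if $G$ is an $H$-graph, then the instance has a solution.
\end{enumerate}
\end{theorem}

\subsection{The construction}
The host $H$ contains a triangle $oo'o''$ and, for every color $c$, a path $op_cq_c$, called a \emph{leg}. We attach $10$ leaves to $o$, $1+\kappa(c)$ leaves to $p_c$, and $5+\kappa(c)$ leaves to $q_c$. The $2k+1$ nodes $o,p_c,q_c$ are the \emph{branch nodes}. Let $\ell$ be the number of leaves of $H$.

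We may assume $|M|\geq\ell+3$. Indeed, adding a chain of new marked elements above all of $P$ affects neither the answer nor properties~\ref{L1} and~\ref{L2}.

We extend $P$ to a poset $Q$. We add a least element $\hat0$ and, for every color $c$, two elements $y_c,z_c$ with $y_c<x<z_c$ for all $x\in L_c$. Then we take the transitive closure. No new relations arise within $P$. By~\ref{L1} and~\ref{L2}, we have:
\begin{enumerate}[label=\textbf{(Q\arabic*)},ref=(Q\arabic*),leftmargin=0.6in]
\item \label{Q1} The only element below $y_c$ is $\hat0$, and $y_c<z_c$.
\item \label{Q2} If $x\in P\setminus M$ and $y_c<x<z_c$, then $x\in L_c$.
\item \label{Q3} If $\kappa(c)=\kappa(c')$ and $y_c<z_{c'}$, then $c\leq c'$.
\end{enumerate}
The $2k+1$ new elements are called \emph{hubs}. We put
$$d(\hat0)=10,\qquad d(y_c)=1+\kappa(c),\qquad d(z_c)=5+\kappa(c).$$

The graph $G$ consists of:
\begin{itemize}
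\item the independent set $Q$,
\item a clique $K=\{u_e:e\in Q\}\cup\{\bar u_m:m\in M\}$, where the neighbours of $u_e$ in $Q$ are the elements $x\leq e$, and the neighbours of $\bar u_m$ in $Q$ are the elements $x\neq m$,
\item for every hub $x$, $d(x)$ pendant paths $xt't$, each with its own two new vertices $t'$ and $t$. The vertex $t$ is called a \emph{terminal} of $x$.
\end{itemize}
There are exactly $\ell$ terminals. Listing the terminals, then their neighbours, then $Q$, and then $K$ gives a perfect elimination ordering. So $G$ is chordal.

\subsection{From a solution to a Helly model}
Let $X,C_1,\ldots,C_k$ be a solution, and partition $X$ into two chains $X'$ and $X''$. We subdivide the edges $oo'$, $oo''$, and $p_cq_c$, using as the new nodes the elements of $X'$, $X''$, and $C_c$, respectively. On each edge the elements increase as we move away from $o$. We identify $\hat0,y_c,z_c$ with $o,p_c,q_c$, and we subdivide every pendant edge once.

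Now every $x\in Q$ is a node, joined to $o$ by a path whose nodes form a chain of $Q$ with greatest element $x$. We define $\phi$ as follows.
\begin{itemize}
\item For $x\in P$ let $\phi(x)=\{x\}$.
\item For a hub $x$ let $\phi(x)$ consist of $x$ and the middle nodes of the $d(x)$ pendant edges at $x$. We match these edges with the paths $xt't$. The set $\phi(t)$ consists of the corresponding leaf, and $\phi(t')$ consists of the leaf and the middle node.
\item Let $\phi(u_e)=\{x\in Q:x\leq e\}$ and $\phi(\bar u_m)=(Q\setminus\{m\})\cup\{o',o''\}$.
\end{itemize}
The set $\phi(u_e)$ is connected by the remark above. The set $\phi(\bar u_m)$ is connected because $m\in X$, so $m$ is a node of degree two on the cycle. All sets representing $K$ contain $o$, and the other intersections are exactly the remaining edges of $G$. So $\phi$ is an $H$-model of $G$.

Every clique of $G$ either has at most two vertices or is contained in $\{x\}\cup(N(x)\cap K)$ for some $x\in Q$. In the latter case all its sets contain the node $x$. So the model is Helly, which proves Theorem~\ref{thm:geometry}.\eqref{item:geo-complete}.

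\subsection{From a model to a solution}
Let $(H^\phi,\phi)$ be any $H$-model of $G$, and let $O$ be the cycle of $H^\phi$. The node $o$ and the nodes outside $O$ form a tree, which we root at $o$. Every node counts as its own descendant.

For $x\in P$ let $R_x=\phi(x)$. For a hub $x$ let $R_x$ be the union of $\phi(x)$ and the sets representing the pendant paths of $x$. The sets $R_x$, for $x\in Q$, are connected and pairwise disjoint.

For a terminal $t$ let $U_t$ be the union of the sets representing the vertices of $G-\{t,t'\}$. This graph is connected, so $U_t$ is connected. Also, $U_t$ is disjoint from $\phi(t)$. The next claim rests on the familiar fact that an asteroidal set needs as many leaves as it has vertices~\cite{LMW98}.

\begin{claim}
\label{claim:cycle}
For every terminal $t$, the set $U_t$ contains all nodes of $O$.
\end{claim}

\begin{proof}
Suppose $U_t$ misses a node of $O$, and delete an edge of $O$ at this node. We obtain a tree with at most $\ell+2$ leaves, in which the sets representing $G-\{t,t'\}$ remain connected. Contract each set $\phi(m)$, for $m\in M$, to a single node. This does not increase the number of leaves.

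No contracted node separates two others, because $\phi(\bar u_m)$ avoids $\phi(m)$ and meets $\phi(m')$ for all other $m'\in M$. Hence all contracted nodes are leaves of the smallest subtree containing them. So $|M|\leq\ell+2$, a contradiction.
\end{proof}

Thus $\phi(t)$ avoids $O$ and has a unique node $\tp(t)$ closest to $o$. Since $U_t$ is connected, contains $O$, and avoids $\tp(t)$, we obtain:
\begin{equation}
\label{eq:below}
\text{$U_t$ contains no descendant of $\tp(t)$.}
\end{equation}

\begin{claim}
\label{claim:hubs}
There is a bijection from the branch nodes to the hubs such that, if a branch node $h$ is mapped to a hub $x$, then $h\in R_x$ and exactly $d(x)$ leaves are attached to $h$ in $H$. Moreover, no set $R_x$ with $x\in P$ meets a subdivided pendant edge.
\end{claim}

\begin{proof}
By~\eqref{eq:below}, none of the $\ell$ nodes $\tp(t)$ is a descendant of another one. There are $\ell$ leaves, so every $\tp(t)$ has exactly one leaf among its descendants, and every leaf arises in this way from exactly one terminal. We say that the hub of this terminal \emph{owns} the leaf. So a hub $x$ owns $d(x)$ leaves.

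Every branch node has at least two leaves attached. Hence $\tp(t)$ lies on the subdivided pendant edge leading to its leaf, and it is not a branch node.

Let $t$ be a terminal of a hub $x$. Since $d(x)\geq2$, the connected set $R_x$ also contains $\tp(\tilde t)$ for another terminal $\tilde t$, and this node lies on another pendant edge. So $R_x$ contains the whole path from $\tp(t)$ to the branch node of its pendant edge. Together with~\eqref{eq:below}, this proves the last statement of the claim.

As the sets $R_x$ are disjoint, all leaves attached to a branch node $h$ are owned by one hub $x$, and $h\in R_x$. We map $h$ to $x$. This mapping is onto, because every hub owns a leaf. There are $2k+1$ branch nodes and $2k+1$ hubs, so it is a bijection. Hence the leaves owned by $x$ are exactly those attached to $h$.
\end{proof}

\begin{claim}
\label{claim:paths}
Let $e\in Q$.
\begin{enumerate}
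\item \label{item:paths-order} Some path from $o$ to $R_e$ avoids all sets $R_x$ with $x\not\leq e$.
\item \label{item:paths-mark} For every $m\in M\setminus\{e\}$, some path from $o$ to $R_e$ avoids $R_m$.
\end{enumerate}
\end{claim}

\begin{proof}
The only hub $x$ with $d(x)=10$ is $\hat0$, so $o\in R_{\hat0}$ by Claim~\ref{claim:hubs}. The required paths can be found in the connected sets $R_{\hat0}\cup\phi(u_e)\cup R_e$ and $R_{\hat0}\cup\phi(\bar u_m)\cup R_e$.
\end{proof}

By Claim~\ref{claim:hubs} and the choice of the numbers $d(x)$, there are type-preserving permutations $\sigma,\tau$ of $[k]$ such that
$$p_c\in R_{y_{\sigma(c)}}\qquad\text{and}\qquad q_c\in R_{z_{\tau(c)}}\qquad\text{for every }c\in[k].$$
Every path from $o$ to $R_{z_{\tau(c)}}$ passes through $p_c$. So Claim~\ref{claim:paths}.\eqref{item:paths-order} gives $y_{\sigma(c)}<z_{\tau(c)}$, and~\ref{Q3} gives $\sigma(c)\leq\tau(c)$. Both $\sigma$ and $\tau$ are permutations, so summing over $c$ shows that $\sigma=\tau$. After renaming the legs, we may assume that $p_c\in R_{y_c}$ and $q_c\in R_{z_c}$ for every $c$.

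Let $x\in P$. By Claim~\ref{claim:hubs}, the set $R_x$ contains no branch node and meets no pendant edge. It cannot lie between $o$ and $p_c$, since Claim~\ref{claim:paths}.\eqref{item:paths-order} would then give $x<y_c$, contrary to~\ref{Q1}. So $P$ is partitioned into the sets
\begin{align*}
X&=\{x\in P: R_x\text{ lies in the path }O-o\},\\
C_c&=\{x\in P:R_x\text{ lies between $p_c$ and $q_c$}\},\qquad c\in[k].
\end{align*}

By Claim~\ref{claim:paths}.\eqref{item:paths-order}, the element $y_c$, the elements of $C_c$ in their order along the leg, and the element $z_c$ form an increasing sequence in $Q$. By Claim~\ref{claim:paths}.\eqref{item:paths-mark} with $e=z_c$, the set $C_c$ has no marked element. So, by~\ref{Q2}, the set $C_c$ is a chain contained in $L_c$.

Finally, let $x_1,x_2,x_3\in X$ be such that $R_{x_1},R_{x_2},R_{x_3}$ appear in this order along $O-o$. Every path from $o$ to $R_{x_2}$ meets $R_{x_1}$ or $R_{x_3}$. By Claim~\ref{claim:paths}.\eqref{item:paths-order}, we have $x_1<x_2$ or $x_3<x_2$. So $X$ has width at most two, and we have found a solution. This completes the proof of Theorem~\ref{thm:geometry}.

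\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an instance of \bcsp\ with $m$ constraints and domain $[D]$. Lemma~\ref{lem:icsp} and Theorem~\ref{thm:mcc} turn it into an equivalent instance of \mcc\ with $k$ colors, where $6m\leq k\leq14m$. Theorem~\ref{thm:geometry} then gives a unicyclic host $H$ with $|H|=\Theta(m)$ and a chordal graph $G$ with $n=(mD)^{O(1)}$ vertices. All steps take time polynomial in $m$ and $D$.

If the instance is satisfiable, then $G$ is a Helly $H$-graph. Otherwise $G$ is not an $H$-graph. So we have a parameterized reduction to both \rec\ and \hrec. An algorithm for either problem with running time $f(|H|)\,n^{o(|H|/\log|H|)}$ would solve \bcsp\ in time $f'(m)\,D^{o(m/\log m)}$ for a computable function $f'$. Both statements now follow from Theorem~\ref{thm:marx}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
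Given an instance of \mcc\ with $k$ colors, take the co-comparability graph of $P$. Give $x\in P$ the list $\{c:x\in L_c\}\cup\{k+1,k+2\}$. By Dilworth's theorem, a proper coloring from these lists exists if and only if the instance has a solution. We conclude as in the previous proof.
\end{proof}

\section{Hosts with two cycles}
\label{sec:two}

Let $H$ be a connected graph. Two edges of $H$ that are not bridges are \emph{in series} if they lie on exactly the same cycles. This is an equivalence relation, and we denote the number of its classes by $s(H)$. We need two simple facts.
\begin{itemize}
\item If non-bridge edges $e,e'$ are not in series, then $H-\{e,e'\}$ is connected. Indeed, some cycle contains exactly one of them, say $e$, and then $e$ is not a bridge of the connected graph $H-e'$.
\item If $H$ has distinct cycles $Z,Z'$, then $s(H)\geq2$, as an edge in $Z$ but not $Z'$ is not in series with an edge in $Z'$ but not $Z$. If $Z$ and $Z'$ share an edge, this edge lies in a third class, so $s(H)\geq3$.
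\end{itemize}

An \emph{$s$-partition} of a graph $\Gamma$ is a partition of $V(\Gamma)$ into $s$ possibly empty sets, each inducing a linear forest.

For a graph $\Gamma$ we define a split graph $G(\Gamma)$. Its independent set is $V(\Gamma)$. Its clique has a vertex $u_T$ for every set $T\subseteq V(\Gamma)$ that is a singleton or an edge of $\Gamma$. The neighbours of $u_T$ in $V(\Gamma)$ are the vertices outside $T$. Let $\delta(H)=|V(H)|+2|E(H)|$.

\begin{lemma}\
\label{lem:series}
\begin{enumerate}
\item \label{item:series-yes} If $\Gamma$ has an $s(H)$-partition, then $G(\Gamma)$ is a Helly $H$-graph.
\item \label{item:series-no} If $G(\Gamma)$ is an $H$-graph, then $\Gamma$ has an $s(H)$-partition after the deletion of at most $\delta(H)$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
To prove~\eqref{item:series-yes}, choose an edge $e_j$ from the $j$-th class, for every $j\in[s(H)]$. Subdivide $e_j$, using as the new nodes the vertices of the $j$-th part. Order them so that vertices adjacent in $\Gamma$ are consecutive. Put $\phi(x)=\{x\}$ for $x\in V(\Gamma)$, and $\phi(u_T)=V(H^\phi)\setminus T$.

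The set $T$ consists either of one or two consecutive inner nodes of a non-bridge edge, or of inner nodes of two non-bridge edges that are not in series. So $\phi(u_T)$ is connected. A clique containing a vertex $x\in V(\Gamma)$ has the common node $x$. The sets of any other clique contain all nodes of $H$. Hence $\phi$ is a Helly $H$-model of $G(\Gamma)$.

To prove~\eqref{item:series-no}, let $\phi$ be an $H$-model of $G(\Gamma)$. The sets $\phi(x)$, for $x\in V(\Gamma)$, are pairwise disjoint. Delete the at most $|V(H)|$ vertices $x$ for which $\phi(x)$ contains a node of $H$. Each remaining vertex is represented in the interior of a subdivided edge.

At most two of them lie on any bridge. Indeed, among three such vertices the middle one, say $x$, would separate the other two, although $\phi(u_{\{x\}})$ meets both of their sets and avoids $\phi(x)$. Delete the vertices that lie on bridges.

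Consider a class $\Sigma$, and let $V_\Sigma$ be the set of vertices that lie on its edges. Let $Z$ be a cycle of $H^\phi$ through one of these edges, and hence through all of them. It defines a circular order on $V_\Sigma$. We claim that any two vertices $x,y\in V_\Sigma$ adjacent in $\Gamma$ are consecutive in this order.

Suppose they are not. Then both arcs of $Z-(\phi(x)\cup\phi(y))$ contain the set of some vertex of $V_\Sigma$. The connected set $\phi(u_{\{x,y\}})$ meets both arcs and avoids $\phi(x)\cup\phi(y)$. Take a shortest path between the two arcs within this set. Together with the part of $Z$ that joins its ends through $\phi(x)$, it forms a cycle that contains $\phi(x)$ and avoids $\phi(y)$. This is impossible, since a cycle through one edge of $\Sigma$ traverses all edges of $\Sigma$.

Hence $V_\Sigma$ induces a linear forest after the deletion of at most one vertex. In total we have deleted at most $|V(H)|+2|E(H)|$ vertices.
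\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For statement~\eqref{item:two-exact} we use a theorem of Farrugia~\cite{Far04}. Let $\mathcal{A}$ and $\mathcal{B}$ be classes of graphs closed under induced subgraphs and disjoint unions, each containing $K_1$ but not all graphs. The theorem states that it is \NP-hard to decide whether the vertex set of a graph can be split into two parts inducing a member of $\mathcal{A}$ and a member of $\mathcal{B}$, unless both classes consist of the edgeless graphs.

Let $s=s(H)\geq2$. Take the linear forests as $\mathcal{A}$, and the graphs with an $(s-1)$-partition as $\mathcal{B}$. It follows that deciding whether a graph $\Gamma$ has an $s$-partition is \NP-hard.

Let $\Gamma'$ be the disjoint union of $\delta(H)+1$ copies of $\Gamma$. If $\Gamma$ has an $s$-partition, then so has $\Gamma'$, and $G(\Gamma')$ is a Helly $H$-graph by Lemma~\ref{lem:series}.\eqref{item:series-yes}. If $G(\Gamma')$ is an $H$-graph, then the deletion in Lemma~\ref{lem:series}.\eqref{item:series-no} misses one of the copies, so $\Gamma$ has an $s$-partition. This proves~\eqref{item:two-exact}.

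For statement~\eqref{item:two-gap} we use the main result of~\cite{OAI26}: for every fixed $\varepsilon\in(0,1/3)$ it is \NP-hard to distinguish $3$-colorable graphs $\Gamma$ from graphs $\Gamma$ in which every independent set has fewer than $\varepsilon|V(\Gamma)|$ vertices. Fix such an $\varepsilon$ smaller than $1/(\delta(H')+2s(H'))$.

We have $s(H)\geq3$. So, if $\Gamma$ is $3$-colorable, then $G(\Gamma)$ is a Helly $H$-graph by Lemma~\ref{lem:series}.\eqref{item:series-yes}. On the other hand, suppose $G(\Gamma)$ is an $H'$-graph. Linear forests are bipartite, so Lemma~\ref{lem:series}.\eqref{item:series-no} shows that $\Gamma$ can be colored with $\delta(H')+2s(H')$ colors. Hence $\Gamma$ has an independent set with at least $\varepsilon|V(\Gamma)|$ vertices. This proves~\eqref{item:two-gap}.
\end{proof}

\end{document}
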